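# A short proof of the Bell–Madill theorem on graded nilpotent algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell and Madill constructed, over any field, a primitive graded nilpotent algebra of Gelfand–Kirillov dimension two that is finitely generated as a Lie algebra. We give a short, self-contained proof of their theorem. We use the monomial algebra of the infinite word whose $n$th letter records $n$ modulo $4$ and the odd part of $n$ modulo $8$. The proof rests on one elementary lemma about congruences.

## 1. Introduction

An algebra $R=\bigoplus_{d\ge1}R_d$ is *graded nilpotent* if for every $d$ there is an $N$ with $(R_d)^N=0$. It is *just infinite* if it is infinite-dimensional and every nonzero ideal has finite codimension. We regard $R$ as a Lie algebra under $[x,y]=xy-yx$.

The following theorem of Bell and Madill [3, Theorems 1.1 and 6.1 and the remark after the latter] answers Questions 31, 32 and 36 of Greenfeld, Leroy, Smoktunowicz and Ziembowski [7].

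**Theorem.** *Over every field $k$ there is a finitely generated, positively graded $k$-algebra $R$ such that:*

1. *$R$ is finitely generated as a Lie algebra;*
2. *$R$ is graded nilpotent;*
3. *$R$ has quadratic growth, and hence Gelfand–Kirillov dimension two;*
4. *$R$ is just infinite;*
5. *$R$ is primitive, and hence is prime and has zero Jacobson radical.*

### Previous work

Bell and Madill use the monomial algebra of a fixed point of a substitution on twelve letters. Their proof has three parts.

- For (1), they show by case analysis and desubstitution that every factor of length at least two has a cyclic shift that is not a factor.
- For (2), they analyse arithmetic progressions among the degrees of prefixes. They finish with a recurrence obtained by computer from the characteristic polynomial of a $12\times12$ matrix.
- For (3)–(5), they invoke complexity bounds for automatic words, structure theorems for monomial algebras [4], the Small–Stafford–Warfield theorem, the graded Goldie theorem and a theorem of Okniński.

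Later papers treat the first two parts separately. Bell and Greenfeld [2] turned the argument for (2) into a criterion that applies to smaller substitutions, but they do not treat (1). Words with the cyclic shift property were found on six letters by Gamard, Ochem, Richomme and Séébold [6], using a theorem of Clark, and on five letters by Badkobeh and Ochem [1], using computer checks. Gubarev [8] recently used the five-letter word to construct non-nilpotent nil algebras satisfying (1). Being nil, these do not satisfy (5). I know of no earlier proof of the whole theorem other than that of [3].

### What is new

The theorem is due to Bell and Madill; the example and its verification are new. Our word is given by a formula, chosen so that a factor of length $\ell$ determines its position modulo a power of two greater than $2\ell$. The cyclic shift property then follows by adding two congruences. Graded nilpotence reduces to the fact that a nonempty subset of $\mathbb Z/d\mathbb Z$ invariant under adding $1$ is the whole group. Properties (3)–(5) are proved directly.

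The proof needs no computer calculation, no case analysis and no structure theory, and it uses none of the cited results. As in [3], the example is a monomial algebra on twelve generators of degrees one and two, and these also generate it as a Lie algebra.

From [3] I keep the use of a weighted monomial algebra, the observation that $xy=[x,y]$ when $yx=0$, and the idea of following prefix degrees through a repeated prefix. Our word refines the classical paperfolding sequence. Marking that sequence by the residues of positions is a known device for avoiding repetitions [9]. The non-nilpotence of the sum of the generators, used for (5), is standard; see [5, Lemma 1].

## 2. The word and the algebra

For $n\ge1$ let $o(n)$ be the largest odd divisor of $n$. Define the infinite word $w=w_1w_2w_3\cdots$ by

$$
w_n=\bigl(n \bmod 4,\ \ o(n)\bmod 8\bigr).
$$

Twelve pairs occur: four with $n$ odd, four with $n\equiv2\pmod 4$, and four with $n\equiv0\pmod4$. We call them the *letters*. A word $u$ of length $|u|=\ell$ *occurs at position $i$* if $u=w_i\cdots w_{i+\ell-1}$. A *factor* is a word that occurs at some position.

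Let $A$ be the quotient of the free unital $k$-algebra on the letters by the ideal spanned by the words that are not factors. The factors, including the empty word $1$, form a basis of $A$. The product of two factors is their concatenation if that is a factor, and is zero otherwise.

**Let $R$ be the span of the nonempty factors.** Thus $A=k\oplus R$, the letters generate $R$, and $R^N$ is spanned by the factors of length at least $N$. Grade $R$ by

$$
\deg w_n=\begin{cases}1&\text{if } o(n)\equiv1\pmod 4,\\ 2&\text{if } o(n)\equiv 3\pmod 4.\end{cases}
$$

This value depends only on the letter $w_n$. The degree of a word is the sum of the degrees of its letters.

Throughout, $q\in\{1,2,4,8,\dots\}$ denotes a power of two, and $P_q=w_1\cdots w_{q-1}$. Every factor is contained in $P_q$ for all large $q$.

**Lemma.**

(a) *If $q\nmid n$ and $m\equiv n\pmod{4q}$, then $w_m=w_n$.*

(b) *The word $P_q$ occurs at every position congruent to $1$ modulo $4q$. Hence every factor of length at least $5q$ contains $P_q$.*

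(c) *Any two positions at which a given factor of length at least $q$ occurs are congruent modulo $4q$.*

*Proof.* (a) Write $n=2^eo(n)$. Since $q\nmid n$, we have $2^{e+1}\mid q$, so $m=2^e(o(n)+8t)$ for some integer $t$. Thus $o(m)\equiv o(n)\pmod 8$. Also $m\equiv n\pmod4$.

(b) Apply (a) to $n=1,\dots,q-1$.

(c) For $q=1$ this holds because each letter records its position modulo $4$. Assume it for $q$, and let a factor of length at least $2q$ occur at $i$ and at $i+h$. Then $4q\mid h$. The occurrence at $i$ covers some position $n\equiv q\pmod{2q}$. As $n/q$ is odd and $h/q$ is even,

$$
o(n+h)=n/q+h/q=o(n)+h/q .
$$

Since $w_{n+h}=w_n$, we get $8q\mid h$. This is the assertion for $2q$. ∎

## 3. Proof of the theorem

### (1) The letters generate $R$ as a Lie algebra

Let $z$ be a factor of length at least two. Choose $q$ with $2q\le |z|<4q$, and write $z=xy$ with $|x|,|y|\ge q$. Let $xy$ occur at $i$, and suppose that $yx$ occurs at $j$. Lemma (c), applied to $x$ and to $y$, gives

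$$
j+|y|\equiv i\quad\text{and}\quad i+|x|\equiv j\pmod{4q}.
$$

Adding these gives $|z|\equiv0\pmod{4q}$, which is impossible. Hence $yx=0$ in $R$, and $z=[x,y]$. By induction on length, every nonempty factor lies in the Lie subalgebra generated by the letters. ∎

### (2) $R$ is graded nilpotent

Put $D(n)=\deg(w_1\cdots w_n)$. We have $\deg w_{2n}=\deg w_n$, and the degrees at odd positions alternate $1,2,1,2,\dots$. So $D(2q)=D(q)+3q/2$ for $q\ge2$. Since $D(2)=2$, it follows that

$$
D(q)=\tfrac32q-1\qquad(q\ge2). \tag{$*$}
$$

Fix $d\ge1$. Consider the residues of the integers skipped by the increasing sequence $D(n)$:

$$
G=\{\,(D(n)-1)\bmod d\ :\ \deg w_n=2\,\}\subseteq\mathbb Z/d\mathbb Z .
$$

This set is nonempty because $\deg w_3=2$. Choose $q$ so large that every element of $G$ arises from some $n<q$.

Let $Q$ be $4q$ or $8q$. For $1\le n<q$, Lemma (b) gives $w_{Q+n}=w_n$ and $D(Q+n)=D(Q)+D(n)$. Therefore $G+D(Q)\subseteq G$, and equality holds because $G$ is finite. So $G$ is invariant under adding $D(8q)-2D(4q)$, which equals $1$ by $(*)$. Hence $G=\mathbb Z/d\mathbb Z$.

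We claim that $(R_d)^{5q}=0$. Otherwise there is a factor $z=z_1\cdots z_{5q}$ in which each $z_i$ is a word of degree $d$. Then every multiple of $d$ between $0$ and $\deg z$ is the degree of a prefix of $z$.

By Lemma (b), we can write $z=xP_qy$. Since $G=\mathbb Z/d\mathbb Z$, there is an $n<q$ with $\deg w_n=2$ such that

$$
m=\deg x+D(n)-1
$$

is a multiple of $d$. The consecutive prefixes $xw_1\cdots w_{n-1}$ and $xw_1\cdots w_n$ of $z$ have degrees $m-1$ and $m+1$. So $0<m<\deg z$ and no prefix of $z$ has degree $m$, a contradiction. ∎

### (3) $R$ has quadratic growth

Let $p(\ell)$ be the number of factors of length $\ell\ge1$, and choose $q$ with $q\le\ell<2q$. By Lemma (c), the factors of length $\ell$ at positions $1,\dots,4q$ are distinct.

On the other hand, an occurrence of a factor of length $\ell$ covers at most one multiple of $2q$. By Lemma (a), applied with $2q$, the letters at all its other positions are determined by the starting position modulo $8q$. Therefore

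$$
2\ell<4q\le p(\ell)\le 12\cdot 8q\le96\ell .
$$

The nonempty products of at most $n$ letters thus span a space of dimension $\sum_{\ell=1}^np(\ell)$, which lies between $n(n+1)$ and $48n(n+1)$. ∎

### (4) $R$ is just infinite

We prove that *every nonzero ideal $I$ of $A$ contains $R^N$ for some $N$*. This suffices, since $R$ is infinite-dimensional, its ideals are ideals of $A$, and each $R^N$ has finite codimension.

Take $0\ne f\in I$. We may assume that $f$ is not a scalar, so some nonempty factor $u$ has coefficient $c\ne0$ in $f$. Choose $q$ so large that $P_q$ contains $u$ and all words appearing in $f$ have length less than $q$. By Lemma (b), $u$ has an occurrence inside $w_{4q+1}\cdots w_{5q-1}$. This occurrence covers no multiple of $q$. Extend it to an occurrence of a factor $xuy$ with $|x|=|y|=q$.

Suppose that $u'$ appears in $f$ and that $xu'y$ is a factor. By Lemma (c), in any occurrence of $xu'y$ the words $x$ and $y$ have the same positions modulo $4q$ as in our occurrence of $xuy$. It follows that $u'$ and $u$ start at congruent positions, and that $|u'|\equiv|u|\pmod{4q}$. Both lengths are less than $q$, so they are equal. Lemma (a) now gives $u'=u$.

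Consequently $xfy=c\,xuy$, so $I$ contains the factor $xuy$. By Lemma (b), every sufficiently long factor contains $xuy$, and therefore lies in $I$. ∎

### (5) $R$ is primitive

Let $s\in R$ be the sum of the twelve letters. Then $s^N$ is the sum of all factors of length $N$, each with coefficient $1$, so $s^N\neq0$.

Suppose that $(1-s)g=1$ for some $g\in A$. Comparing terms of each length shows that the length-$N$ part of $g$ is $s^N$ for every $N$. This is impossible, because $g$ is a finite sum of words. Hence $1-s$ lies in a maximal right ideal $M$ of $A$.

In the simple $A$-module $V=A/M$, the nonzero vector $1+M$ is fixed by $s$. Since $s^N\in R^N$, no power of $R$ annihilates $V$. By the statement proved in (4), the annihilator of $V$ in $A$ is zero.

Finally, $VR$ is a nonzero submodule of $V$, so for every nonzero $v\in V$ we have

$$
vR=vAR=VR=V.
$$

Thus $V$ is a faithful simple module over both $A$ and $R$, and both algebras are primitive. In particular, $R$ is prime and has zero Jacobson radical. This completes the proof of the theorem. ∎

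**Remark.** The algebra $A$ is also an iterative algebra in the sense of [3]. Indeed, the letter $w_n=(c,r)$ determines $w_{2n-1}w_{2n}$, so $w$ is the fixed point beginning with $(1,1)$ of the substitution

$$
(c,r)\longmapsto\bigl((2c-1)\bmod4,\ (2c-1)\bmod8\bigr)\ \bigl(2c\bmod4,\ r\bigr).
$$
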